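\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\oW}{\overline{W}}
\newcommand{\oC}{\overline{C}}

\title{A Short Comparison of Discrete and Semiclassical Ground State Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Detherage, Srivastava, and Stier compared the ground state energy (g.s.e.) of a discrete Schr\"odinger operator on $\theta\Z^d$ with that of $-\theta^2\Delta+V$ on $\R^d$. We give short proofs of their three comparison theorems, the last two in a stronger form:
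\begin{enumerate}[label=(\roman*)]
\item If $V$ is continuous and periodic and $\theta$ is irrational, the continuous g.s.e.\ dominates the discrete one.
\item If $V$ is periodic and $C^2$, the continuous g.s.e.\ exceeds the discrete one by at most an explicit multiple of $\theta^2$. Nothing is assumed about the critical points of $V$.
\item If $0\le V\le1$ and the mean of $V$ on each lattice cell is at most $a$ times its mean on the corners, the continuous g.s.e.\ is at most $\max\{4a,a+\frac53\}$ times the discrete one, in every dimension.
\end{enumerate}
Parts (ii) and (iii) follow from a single estimate, in which Jensen's inequality turns an interpolation of the test function into a symmetric average of the potential.
\end{abstract}

\section{Introduction}
Fix a bounded measurable potential $V:\R^d\to\R_{\ge0}$ and a number $\theta\in(0,1)$. They determine a discrete Schr\"odinger operator on $\ell_2(\theta\Z^d)$,
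\[
A_\theta f(x):=\sum_{i=1}^d\bigl(2f(x)-f(x+\theta e_i)-f(x-\theta e_i)\bigr)+V(x)f(x)=(L+V)f(x),
\]
and a semiclassical Schr\"odinger operator on $L^2(\R^d)$,
\[
B_\theta:=-\theta^2\Delta+V.
\]
We write $\mu(T)$ for the bottom of the spectrum of $T$, its \emph{ground state energy}. Throughout, ``periodic'' means $\Z^d$-periodic.

The choice $d=1$, $V(x)=\lambda(2-2\cos2\pi x)$ gives the almost-Mathieu operator. Bounds on its ground state energy are used in the study of random walks on the Heisenberg group and of Property (T) \cite{BVZ,BZ,Oza}. With these applications in mind, Detherage, Srivastava, and Stier \cite{DSS} proved three theorems comparing $\mu(A_\theta)$ with $\mu(B_\theta)$. We give self-contained proofs of all three. The proof of the upper bound is theirs, condensed. The main simplification is in the two lower bounds, which we deduce from one inequality, Theorem~\ref{thm:key}.

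\paragraph{The upper bound for irrational $\theta$.}

\begin{theorem}[\cite{DSS}]\label{thm:upper}
If $V$ is continuous and periodic and $\theta$ is irrational, then $\mu(A_\theta)\le\mu(B_\theta)$.
\end{theorem}

This is proved in Section~\ref{sec:upper}.

\paragraph{The lower bound for smooth potentials.}
The second theorem of \cite{DSS} concerns smooth periodic potentials that are \emph{$P$-coercive}, a quantitative condition placing every near-minimizer close to a critical point of order at most $P$. It states that for small $\theta$,
\begin{equation}\label{eq:dss}
\Bigl(1+O\bigl(\theta^{\frac1{2(P+1)}}\bigr)\Bigr)\mu(A_\theta)\ge\mu(B_\theta)-O\Bigl(\theta^{2-\frac{3P+1}{2P(P+1)}}\Bigr).
\end{equation}
The next theorem implies \eqref{eq:dss}. It needs no coercivity, has no multiplicative loss, and has a smaller additive error.

\begin{theorem}\label{thm:smooth}
Let $V$ be periodic and $C^2$, with all eigenvalues of its Hessian at most $M$, where $M>0$. Then for every $\theta\in(0,1)$,
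\[
\mu(A_\theta)\ge\mu(B_\theta)-\frac{d(d+1)}{12}M\theta^2.
\]
\end{theorem}

The proof is in Section~\ref{sec:smooth}. For a class of potentials with isolated critical points, \cite{DSS} converts \eqref{eq:dss} into $\mu(A_\theta)\ge(1-o(1))\mu(B_\theta)$ by means of Sobolev inequalities. Appendix~\ref{sec:deferred} recovers this consequence for all smooth periodic potentials, in the following form. The three theorems do not depend on it.

\begin{proposition}\label{prop:ratio}
If $V$ is periodic and $C^3$, then $\mu(A_\theta)\ge(1-O(\theta))\mu(B_\theta)$, with an implicit constant depending on $V$ and $d$.
\end{proposition}

\paragraph{The lower bound for bounded potentials.}
A lattice point $y\in\theta\Z^d$ determines a cell $\oC(y):=y+[0,\theta]^d$ with corners $C(y):=y+\{0,\theta\}^d$.

\begin{theorem}\label{thm:bounded}
Let $V:\R^d\to[0,1]$ be measurable, let $\theta\in(0,1)$, and let $a>0$ satisfy
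\begin{equation}\label{eq:a}
\theta^{-d}\int_{\oC(y)}V(x)\,dx\le a\cdot2^{-d}\sum_{k\in C(y)}V(k)\qquad\text{for every }y\in\theta\Z^d.
\end{equation}
Then $\mu(B_\theta)\le\max\{4a,\,a+\frac53\}\,\mu(A_\theta)$.
\end{theorem}

The constant in \cite{DSS} is $\max\{4(3/2)^da,\ (3/2)^d+5\cdot3^d\}$. Ours is at most $\max\{4a,\frac{20}9\}$, so it is always smaller. The proof is in Section~\ref{sec:bounded}. The variants of the two lower bounds stated in the body of \cite{DSS} are treated in Remarks~\ref{rem:explicit} and~\ref{rem:squares}.

\paragraph{Example.}
For the almost-Mathieu potential one may take $M=8\pi^2\lambda$. Theorems~\ref{thm:upper} and~\ref{thm:smooth} then give
\[
0\le\mu(B_\theta)-\mu(A_\theta)\le\frac{4\pi^2}{3}\lambda\theta^2
\]
for irrational $\theta$. The second inequality holds for rational $\theta$ too.

\subsection{Related work}
The closest work is \cite{DSS}, and both of our test functions, the shifted sample and the multilinear interpolant, are taken from it. To prove \eqref{eq:dss}, that paper expands the test function in Boolean Fourier series on each cell and compares the two Rayleigh quotients cell by cell. The error on a cell is bounded by the oscillation of $V$, which is of first order in $\theta$. The cells are therefore split according to the size of $V$, and coercivity is used where $V$ is small. Bounded potentials require a different case split and a separate norm estimate.

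We instead group the potential energy by lattice points. The cells around a lattice point are placed symmetrically, so the first order error cancels. This removes the coercivity, the expansions at critical points, and the comparison of local Rayleigh quotients. The resulting inequality also handles bounded potentials with no case split, and no Fourier analysis is used.

Becker, Wittsten, and Zworski \cite{BWZ} proved that $\mu(A_\theta)/\mu(B_\theta)=1+O(\theta)$ for smooth periodic $V$ that exceed their minimum on the boundary of a fundamental domain. They also showed that this rate is optimal. Their proof localizes both operators using the semiclassical pseudodifferential calculus and the Cotlar--Stein lemma. Proposition~\ref{prop:ratio} gives their lower bound without the boundary condition; we do not reprove their upper bound for rational $\theta$. For nondegenerate wells, asymptotics of the low eigenvalues of the discrete operator are due to Klein and Rosenberger \cite{KR} and, in a wider range of scalings, to Keller, Pettinari, and van de Ven \cite{KPV}.

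The tools we use are classical in numerical analysis. Bounding continuous eigenvalues by interpolating lattice functions goes back to Courant \cite{Cou} and P\'olya \cite{Pol}; see also Weinberger \cite{Wei} and Kuttler \cite{Kut}. Rozenblum and Solomyak \cite{RS} apply multilinear interpolation to Schr\"odinger operators on $\Z^d$. Lemma~\ref{lem:lap} is a standard computation with multilinear finite elements, and it also follows from the Fourier identities in \cite{DSS}. The diagonal form in Lemma~\ref{lem:pot} is known in the finite element literature as a lumped mass matrix. Our contribution is the observation that these two estimates give both lower bounds.

\subsection{Preliminaries}
\paragraph{Rescaling.}
Put $W(x):=V(\theta x)$. Dilation by $\theta$ identifies $A_\theta$ with $L+W$ on $\ell_2(\Z^d)$, and $B_\theta$ with $-\Delta+W$ on $L^2(\R^d)$. We work in these coordinates unless stated otherwise, so the cells $\oC(y)$, $y\in\Z^d$, are unit cubes.

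\paragraph{Notation.}
All functions are real valued, and $\norm{\cdot}$ is the $\ell_2$ or $L^2$ norm. We set $D_iu:=u(\cdot+e_i)-u$, so that $\ip f{Lf}=\sum_i\norm{D_if}^2$.

\paragraph{Test functions.}
By the variational principle,
\[
\mu(A_\theta)=\inf_{\norm f=1}\bigl(\ip f{Lf}+\ip f{Wf}\bigr),\qquad
\mu(B_\theta)=\inf_{\norm g=1}\bigl(\norm{\nabla g}^2+\ip g{Wg}\bigr).
\]
Here $f$ ranges over the finitely supported functions on $\Z^d$. The function $g$ ranges over $H^1(\R^d)$ or, equivalently, over its dense subspace $C_c^\infty(\R^d)$.

\section{The upper bound via sampling}\label{sec:upper}
Following \cite{DSS}, we restrict a continuous test function to each translate of the lattice and average over the translates.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $\eta\in\R^d$ let $A^\eta:=L+W(\cdot+\eta)$ on $\ell_2(\Z^d)$. The function $\eta\mapsto\mu(A^\eta)$ is continuous, since $W$ is uniformly continuous. It is invariant under $\Z^d$, since $L$ commutes with lattice shifts, and under $\theta^{-1}\Z^d$, since $V$ is periodic. For irrational $\theta$ the group $\Z^d+\theta^{-1}\Z^d$ is dense in $\R^d$, so $\mu(A^\eta)=\mu(A_\theta)$ for all $\eta$.

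Let $g\in C_c^\infty(\R^d)$ and $f_\eta(k):=g(k+\eta)$. Integrating $\mu(A_\theta)\norm{f_\eta}^2\le\ip{f_\eta}{A^\eta f_\eta}$ over $\eta\in[0,1)^d$ gives
\[
\mu(A_\theta)\norm g^2\le\sum_i\norm{D_ig}^2+\ip g{Wg}\le\norm{\nabla g}^2+\ip g{Wg}.
\]
The last step holds because $D_ig=\int_0^1\partial_ig(\cdot+te_i)\,dt$ is an average of translates of $\partial_ig$. Now take the infimum over $g$ with $\norm g=1$.
\end{proof}

For arbitrary $\theta$, the second paragraph shows that $\inf_\eta\mu(A^\eta)\le\mu(B_\theta)$. This is the version for the union spectrum given in \cite{DSS}.

\section{The lower bound via averaging the potential}\label{sec:smooth}
Here we prove Theorem~\ref{thm:smooth}, by comparing $B_\theta$ with a discrete operator whose potential is a local average of $W$. Define
\[
\phi(t):=\max\{1-|t|,0\},\qquad
\Lambda(x):=\prod_{i=1}^d\phi(x_i),\qquad
\oW(k):=\int_{\R^d}W(x)\Lambda(x-k)\,dx\quad(k\in\Z^d).
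\]
The translates $\Lambda(\cdot-k)$, $k\in\Z^d$, sum to $1$. Also, $\Lambda$ is the density of a random vector $Z$ whose coordinates are independent, with mean $0$ and variance $\frac16$. Thus $\oW(k)=\E\,W(k+Z)$.

\begin{theorem}\label{thm:key}
Let $V\ge0$ be bounded and measurable. For every finitely supported $f:\Z^d\to\R$ with $\norm f=1$,
\[
\mu(B_\theta)\le\Bigl(1+\frac{\mu(B_\theta)}6\Bigr)\ip f{Lf}+\ip f{\oW f}.
\]
\end{theorem}

\subsection{The test function}
Given such an $f$, let
\[
g(x):=\sum_{k\in\Z^d}\Lambda(x-k)f(k).
\]
This function is Lipschitz with compact support, so $g\in H^1(\R^d)$. Let $T_i$ denote piecewise linear interpolation in the $i$th variable:
\[
T_iu(\dots,t,\dots):=\sum_{n\in\Z}\phi(t-n)\,u(\dots,n,\dots).
\]
Then $g=T_1\cdots T_df$, with the factors in any order. For the intermediate functions, norms are taken with counting measure in the integer variables and Lebesgue measure in the real ones.

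\subsection{The Laplacian term}
\begin{lemma}\label{lem:lap}
We have $\norm{\nabla g}^2\le\ip f{Lf}$ and $\norm g^2\ge\norm f^2-\frac16\ip f{Lf}$.
\end{lemma}

\begin{proof}
The linear function on $[0,1]$ with endpoint values $p,q$ has slope $q-p$, and its square has integral $\frac12(p^2+q^2)-\frac16(q-p)^2$. Summing over unit intervals in the $i$th variable gives
\[
\norm{\partial_iT_iu}=\norm{D_iu},\qquad \norm{T_iu}^2=\norm u^2-\tfrac16\norm{D_iu}^2.
\]
In particular each $T_j$ is a contraction, and it commutes with $D_i$ when $j\ne i$. Hence $\norm{D_iu}\le\norm{D_if}$ whenever $u$ is obtained from $f$ by interpolating in variables other than the $i$th. Applying $T_i$ last, the first identity gives $\norm{\partial_ig}\le\norm{D_if}$. By the second identity, the step $T_i$ in the passage from $f$ to $g$ lowers the squared norm by at most $\frac16\norm{D_if}^2$. Both claims follow by summing over $i$.
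\end{proof}

\subsection{The potential term}
\begin{lemma}\label{lem:pot}
We have $\ip g{Wg}\le\ip f{\oW f}$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $g(x)^2\le\sum_k\Lambda(x-k)f(k)^2$. Multiply by $W(x)\ge0$ and integrate.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:key} and~\ref{thm:smooth}}
\begin{proof}[Proof of Theorem~\ref{thm:key}]
Since $\mu(B_\theta)\ge0$, the two lemmas give
\[
\mu(B_\theta)\bigl(1-\tfrac16\ip f{Lf}\bigr)\le\mu(B_\theta)\norm g^2\le\norm{\nabla g}^2+\ip g{Wg}\le\ip f{Lf}+\ip f{\oW f}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By Taylor's theorem,
\begin{equation}\label{eq:taylor}
W(x+z)\le W(x)+\nabla W(x)\cdot z+\tfrac12M\theta^2|z|^2.
\end{equation}
Put $z=Z$ and take expectations. The linear term vanishes, leaving $\oW(k)\le W(k)+\frac d{12}M\theta^2$. Insert this in Theorem~\ref{thm:key}, use $\ip f{Lf}\le\ip f{A_\theta f}$, and take the infimum over $f$. The result is
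\begin{equation}\label{eq:explicit}
\mu(B_\theta)-\mu(A_\theta)\le\frac16\mu(A_\theta)\mu(B_\theta)+\frac d{12}M\theta^2.
\end{equation}

It remains to bound the product. Subtracting $\min V$ from $V$ lowers both energies equally, so we may assume that $W(x_0)=0$ for some $x_0$. Then $\nabla W(x_0)=0$, and \eqref{eq:taylor} gives $W(x)\le\omega^2|x-x_0|^2$ with $\omega:=\theta\sqrt{M/2}$. The Gaussian $e^{-\omega|x-x_0|^2/2}$ is an eigenfunction of $-\Delta+\omega^2|x-x_0|^2$ with eigenvalue $d\omega$. Using it as a test function, we get
\begin{equation}\label{eq:gauss}
\mu(B_\theta)\le d\theta\sqrt{M/2}.
\end{equation}
The theorem is trivial unless $\mu(A_\theta)\le\mu(B_\theta)$, and in that case $\frac16\mu(A_\theta)\mu(B_\theta)\le\frac{d^2}{12}M\theta^2$.
\end{proof}

\section{A dimension-free bound for bounded potentials}\label{sec:bounded}
We apply Theorem~\ref{thm:key} again, with \eqref{eq:a} in place of Taylor's theorem.

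\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $f$ be finitely supported with $\norm f=1$. For $y\in\Z^d$, write $\E_k$ for the average over $k\in C(y)$, and put
\[
m(y):=\E_kf(k),\qquad v(y):=\E_k\bigl(f(k)-m(y)\bigr)^2.
\]
Then $m=S_1\cdots S_df$, where $S_iu:=\frac12\bigl(u+u(\cdot+e_i)\bigr)$. The $S_i$ commute with the $D_j$ and satisfy $\norm{S_iu}^2=\norm u^2-\frac14\norm{D_iu}^2$. Applying them one at a time, as in Lemma~\ref{lem:lap}, we obtain the hypercube Poincar\'e inequality summed over cells:
\begin{equation}\label{eq:var}
\sum_yv(y)=\norm f^2-\norm m^2\le\tfrac14\ip f{Lf}.
\end{equation}

For $k\in C(y)$ let $w_{y,k}:=\int_{\oC(y)}W(x)\Lambda(x-k)\,dx$ be the contribution of $\oC(y)$ to $\oW(k)$. Since $0\le W\le1$, we have $0\le w_{y,k}\le2^{-d}$. By \eqref{eq:a}, we have $\sum_{k\in C(y)}w_{y,k}=\int_{\oC(y)}W\le a\,\E_kW(k)$. Two applications of $(p+q)^2\le2p^2+2q^2$ now give
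\[
\sum_{k\in C(y)}w_{y,k}f(k)^2\le2v(y)+2a\,\E_k\bigl[W(k)m(y)^2\bigr]\le(2+4a)v(y)+4a\,\E_k\bigl[W(k)f(k)^2\bigr].
\]
Summing over $y$ and using \eqref{eq:var},
\[
\ip f{\oW f}\le\bigl(a+\tfrac12\bigr)\ip f{Lf}+4a\ip f{Wf}.
\]
Finally, $\mu(B_\theta)\le\mu(-\Delta+1)=1$, so Theorem~\ref{thm:key} yields
\[
\mu(B_\theta)\le\bigl(a+\tfrac53\bigr)\ip f{Lf}+4a\ip f{Wf}\le\max\bigl\{4a,\,a+\tfrac53\bigr\}\ip f{A_\theta f}.
\]
Take the infimum over $f$.
\end{proof}

\appendix
\section{Deferred proof and comparison of constants}\label{sec:deferred}

The following proof uses two standard bounds, $|\nabla V|=O(\sqrt V)$ and $\mu(B_\theta)=\Omega(\theta^2)$, which play the same roles in \cite{BWZ}.

\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
Adding a nonnegative constant to $V$ preserves the conclusion, so assume $\min V=0$. Assume also that $V\not\equiv0$, since otherwise both energies vanish. For $j\le3$, the derivatives of $W$ of order $j$ are uniformly $O(\theta^j)$. Hence
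\[
\oW(k)-W(k)=\frac1{12}\Delta W(k)+O(\theta^3)=\frac1{12}\sum_i\bigl(\partial_iW(k)-\partial_iW(k-e_i)\bigr)+O(\theta^3).
\]
For finitely supported $f$ with $\norm f=1$, summation by parts gives
\[
\ip f{(\oW-W)f}=-\frac1{12}\sum_{i,k}\partial_iW(k)\Bigl(2f(k)D_if(k)+\bigl(D_if(k)\bigr)^2\Bigr)+O(\theta^3).
\]
The right side of \eqref{eq:taylor} is nonnegative for every $z$, which forces $|\nabla W|\le\theta\sqrt{2MW}$. As $W$ is bounded, each summand above is therefore at most $O(\theta)\bigl(W(k)f(k)^2+(D_if(k))^2\bigr)$ in absolute value. So the sum is $O(\theta)\ip f{A_\theta f}$. Theorem~\ref{thm:key} and \eqref{eq:gauss} now give
\[
\mu(B_\theta)\le(1+O(\theta))\mu(A_\theta)+O(\theta^3).
\]

In the original coordinates $B_\theta\ge\theta^2(-\Delta+V)$. The term $O(\theta^3)$ is thus $O(\theta)\mu(B_\theta)$, and the proposition follows, provided that
\begin{equation}\label{eq:pos}
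\mu(-\Delta+V)>0.
\end{equation}
To prove \eqref{eq:pos}, let $g\in H^1(\R^d)$ have mean $m$ on a unit lattice cube $Q$. Then
\[
\int_Qg^2=m^2+\int_Q(g-m)^2,\qquad m^2\int_QV\le2\int_QVg^2+2\norm V_\infty\int_Q(g-m)^2.
\]
The number $\int_QV$ is positive and independent of $Q$. By the Poincar\'e inequality $\int_Q(g-m)^2\le\pi^{-2}\int_Q|\nabla g|^2$, we get $\int_Qg^2\le C\int_Q(|\nabla g|^2+Vg^2)$ with $C$ depending only on $V$. Sum over $Q$.
\end{proof}

\begin{remark}\label{rem:explicit}
Section 3 of \cite{DSS} states an explicit form of \eqref{eq:dss}. When its denominators are positive, it rearranges to
\begin{equation}\label{eq:dssexplicit}
(1-\mu(A_\theta))\mu(B_\theta)\le(1+\kappa)\mu(A_\theta)+2M_PK\sqrt d\,\theta^{1+s}.
\end{equation}
Here $\kappa\ge0$, the constant $M_P$ bounds the Hessian of $V$, $K\ge1$ is a coercivity constant, and $s=q(P-1)/P$ for a parameter $q\in(0,1)$. Inequality \eqref{eq:explicit} with $M=M_P$ implies \eqref{eq:dssexplicit} whenever $\sqrt d\,\theta^{1-s}\le24K$. This covers every $\theta$ when $d\le576$, and all small $\theta$ in any dimension.

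Some condition linking $\theta$ to $d$ is necessary, although none is stated there. In the original coordinates take $d=N^2$, $\theta=1/N$, and $V(x)=N^{-2}\sum_i\sin^2(\pi Nx_i)$. This potential is $\pi$-Lipschitz, vanishes on $\theta\Z^d$, and satisfies $V(x)\ge4\operatorname{dist}(x,\theta\Z^d)^2$. It meets the hypotheses in \cite{DSS} with coercivity parameters $(t_0,K,P)=(1,1,2)$ and $M_P=2\pi^2$. Since $\mu(A_\theta)=0$, inequality \eqref{eq:dssexplicit} would give $\mu(B_\theta)\le4\pi^2N^{-q/2}$ for large $N$. But after rescaling, $B_\theta\ge N^{-2}\sum_i(-\partial_i^2+\sin^2\pi x_i)$. Hence $\mu(B_\theta)\ge\mu(-\partial_t^2+\sin^2\pi t)$, which is independent of $N$ and positive by \eqref{eq:pos}.
\end{remark}

\begin{remark}\label{rem:squares}
Section 4 of \cite{DSS} slightly refines the constant for bounded potentials. With the parameters chosen in that proof, the refined constant is still at least $\max\{4a,5\cdot3^d\}$, so it is no smaller than ours. The hypothesis there is printed with $V^2$ in place of $V$ on both sides of \eqref{eq:a}, although the proof uses \eqref{eq:a} itself. Theorem~\ref{thm:bounded} covers the printed version too. By Cauchy--Schwarz, that hypothesis implies \eqref{eq:a} with $\sqrt{2^da}\le\max\{a,2^d\}$ in place of $a$, and our constant is then at most $\max\{4a,4\cdot2^d\}$.
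\end{remark}

\end{document}
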